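\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\zero}{\operatorname{zero}}

\title[Denominators from $q$-characters and the T-system]{Denominators of $R$-matrices from $q$-characters and the T-system}
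\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formulas of Oh and Scrimshaw for the denominators of normalized $R$-matrices between Kirillov--Reshetikhin (KR) modules.
It covers all nonexceptional types, all twisted types and type $E$.
We show directly from the Drinfel'd generators that, for a real module, the pole orders of an $R$-matrix are those of the eigenvalues of a single block.
These eigenvalues are given by a $q$-character, and one induction on the T-system finds their pole orders.
One family of the formulas in type $C_n^{(1)}$ requires a correction term, which we determine.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The trigonometric solutions of the Yang--Baxter equation arise from finite dimensional modules over quantum affine algebras.
Two simple modules $M$ and $N$ determine an intertwiner
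\[
R_{M,N}(z)\colon M\otimes N_z\to N_z\otimes M,
\]
the normalized $R$-matrix, which is rational in $z$.
Its denominator $d_{M,N}(z)$ carries much of the structure of the tensor product.
When one of the modules is real, $M\otimes N$ is simple exactly if neither $d_{M,N}$ nor $d_{N,M}$ vanishes at $z=1$~\cite{KKKO15}.
The orders of vanishing give the $\mathfrak{d}$-invariants used in monoidal categorification~\cite{KKOP24}.

For fundamental modules, the denominators were found type by type~\cite{DO94,AK97,KKK15,Oh15,OS19}, and geometrically in the simply-laced types~\cite{Fuj22}.
Oh and Scrimshaw~\cite[Theorems 6.5 and 6.7]{OS25} gave formulas for Kirillov--Reshetikhin (KR) modules in the nonexceptional types and in type $D_4^{(3)}$.
They bound each multiplicity from both sides by means of surjections from tensor products.
This requires new surjections, the higher Dorey's rules, and a long calculation in each type.

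A uniform formula was conjectured by Fujita and Oh~\cite{FO21}.
Fujita and Murakami~\cite{FuM23} refined it by correction terms in types $C$, $F$ and $G$, and Cao, Fujita and Murakami~\cite{CFM26} recently proved the conjecture.
Their proof uses the monoidal categorification theorem of~\cite{KKOP24} to identify pole orders with partial $F$-invariants of cluster algebras.
It then identifies these with $E$-invariants of quivers with potentials, and passes to a limit where the homological calculations of~\cite{FuM23} apply.

The purpose of this paper is to give a direct proof of the formulas of Oh and Scrimshaw (Theorems~\ref{thm:untwisted} and~\ref{thm:twisted}, Corollary~\ref{cor:explicit}).
It also settles the cases in types $C_n^{(1)}$, $E_{6,7,8}^{(1)}$ and $E_6^{(2)}$ that are conjectural in~\cite{OS25}.
Their statement has to be amended in one place.
In type $C_n^{(1)}$, take two KR modules of the same odd length at nodes $i,j<n$ with $i+j>n$.
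Then the product formula of~\cite{OS25} has $i+j-n$ linear factors too many, as predicted in~\cite{FuM23}.
Remark~\ref{rem:comparison} gives the details, together with two apparent misprints in type $D_{n+1}^{(2)}$.

Our proof has two steps.
Let $v_N$ be the highest weight vector of $N$, and let $S(z)$ be the block $M\otimes v_N\to v_N\otimes M$ of $R_{M,N}(z)$.
The first step rests on the observation that this block is nonzero for \emph{every} nonzero homomorphism $M\otimes N\to N\otimes M$ (Lemma~\ref{lem:block}).
If $N$ is real, we may apply this to all tensor powers of $N$, and we find that the block of the leading term of $R_{M,N}(z)$ at any point is not nilpotent.
Hence the pole order of $R_{M,N}(z)$ is attained by an eigenvalue of $S(z)$, so it is a maximum over the monomials of the $q$-character of $M$ (Theorem~\ref{thm:max}).

In the second step, $M$ and $N$ are KR modules.
The lowest monomial of $M$ gives an explicit upper bound for this maximum, and we call the difference the defect of $M$.
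The T-system bounds the defect by the defects of KR modules with larger spectral parameters.
By induction the defect vanishes whenever $M$ is the shorter module, apart from a borderline case in the non-simply-laced types.
In that case the same relation becomes a recursion, which we solve.

Besides the basic structure theory of quantum affine algebras and $q$-characters, we use the T-system~\cite{Nak03,Her06} and, in twisted types, Hernandez's folding formula for the $q$-characters of KR modules~\cite{Her10}.
Both are identities between characters, and both are also used in~\cite{OS25}.
We need no Dorey's rules, crystals, Schur--Weyl duality functors, cluster algebras or quiver representations.
The fundamental denominators are not an input either, but come out as a special case.

We borrow several ideas.
The formula in Theorem~\ref{thm:max} is due to~\cite{CFM26}, where it is proved when $M$ or $N$ corresponds to a cluster monomial.
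Our contribution to it is the proof, which applies to every real $N$.
That $q$-characters govern the diagonal entries of $R$-matrices goes back to~\cite{FR99,FM01}.
The block $S(z)$ is the highest diagonal entry studied by Hernandez and Zhang~\cite{HZ24}, and our computation of it is modeled on their use of shifted algebras.
Gautam and Wendlandt~\cite{GW23} noticed a relation between the fundamental denominators and the Baxter polynomials of lowest weight vectors.
Finally, taking maxima in the T-system is an instance of tropicalizing an exchange relation, as in~\cite{Cao23,CFM26}.

\subsection*{Organization}
Section~\ref{sec:background} fixes notation and recalls standard facts.
Section~\ref{sec:R} expresses pole orders through $q$-characters.
Section~\ref{sec:KR} collects what we need about KR modules.
The denominator formulas are stated in Section~\ref{sec:formulas} and proved in Section~\ref{sec:proofs}.

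\subsection*{Conventions}
\begin{enumerate}[{\rm (1)}]
\item The base field $\kk$ is the algebraic closure of $\C(q)$. It is abstractly isomorphic to $\C$, so results stated over $\C$ for generic $q$ apply. Modules are finite dimensional and of type $1$.
\item We put $[k]=(q^k-q^{-k})/(q-q^{-1})$. The symbol $\delta(P)$ is $1$ if the statement $P$ holds and $0$ otherwise.
\item The order of a rational function $f$ at $z_0$ is $\zero_{z=z_0}f$; it is negative at a pole. We write $f\equiv g$ if $f/g\in\kk^\times$.
\item We write $h\sim i$ for adjacent nodes of a Dynkin diagram.
\end{enumerate}

\section{Background}\label{sec:background}

In this section, we recall the facts on Drinfel'd generators and $q$-characters that we use.
See~\cite{Bec94,CP95,FR99} for the untwisted types and~\cite{CP98,Dam00,Her10} for the twisted types.

\subsection{Quantum affine algebras}
Let $\g$ be of affine type $\mathsf{X}^{(t)}$.
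Let $(c_{ij})_{i,j\in J}$ be the Cartan matrix of the finite type $\mathsf{X}$.
Let $d_i$ be the smallest positive integers such that $b_{ij}=d_ic_{ij}$ is symmetric, and put $r=\max_i d_i$.
Let $\sigma$ be the diagram automorphism of order $t$ defining $\g$, and let $\omega$ be a primitive $t$-th root of unity.
We identify the set $I_0$ of non-affine nodes of $\g$ with a set of representatives of the $\sigma$-orbits in $J$.
Let $t_i$ be the order of the stabilizer of $i$ in $\langle\sigma\rangle$.

For $j\in J$ and $\zeta\in\kk^\times$, define $J$-tuples $Y_{j,\zeta}$ and $A_{j,\zeta}$ of rational functions of $u$ by
\[
(Y_{j,\zeta})_i=\Bigl(q^{d_j}\,\frac{1-q^{-d_j}\zeta u}{1-q^{d_j}\zeta u}\Bigr)^{\delta(i=j)},
\qquad
(A_{j,\zeta})_i=q^{b_{ij}}\,\frac{1-q^{-b_{ij}}\zeta u}{1-q^{b_{ij}}\zeta u}.
\]
Tuples are multiplied componentwise.
The \emph{folding} of a tuple $\psi$ is given by $\bar\psi_i(u)=\prod_{s=0}^{t-1}\psi_{\sigma^s i}(\omega^su)$.
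We have
\begin{equation}\label{eq:bar}
\bar\psi_{\sigma i}(u)=\bar\psi_i(\omega^{-1}u),\qquad
\bar Y_{\sigma j,\zeta}=\bar Y_{j,\omega\zeta},\qquad
\bar A_{\sigma j,\zeta}=\bar A_{j,\omega\zeta}.
\end{equation}
In particular, $\bar\psi$ is determined by its components in $I_0$.
For $j\in I_0$, the tuples $\bar Y_{j,\zeta}$ and $\bar A_{j,\zeta}$ depend only on $\zeta^{t_j}$.
Apart from this, each of the two families is multiplicatively independent.
In untwisted types, $I_0=J$, $t_i=1$, and all bars may be ignored.

Let $U$ be the quantum affine algebra of $\g$, without derivation and at level zero, with the coproduct
\[
\Delta(K_i)=K_i\otimes K_i,\qquad \Delta(e_i)=e_i\otimes1+K_i\otimes e_i,\qquad \Delta(f_i)=f_i\otimes K_i^{-1}+1\otimes f_i .
\]
Its Drinfel'd generators are the elements $x^\pm_{i,k}$ ($i\in I_0$, $k\in t_i\Z$) and the commuting coefficients of the series
\[
\phi_i^\pm(u)=\sum_{k\in t_i\Z}\phi^\pm_{i,k}u^k=K_i^{\pm1}\bigl(1+H_i^\pm u^{\pm t_i}+\cdots\bigr)\in U[[u^{\pm t_i}]].
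\]
Here $x^+_{i,0}$ and $x^-_{i,0}$ are nonzero multiples of $e_i$ and $f_i$.
We use two of the relations:
\begin{align}
[x^+_{i,k},x^-_{j,l}]&=\delta(i=j)\,\gamma_i\,(\phi^+_{i,k+l}-\phi^-_{i,k+l}) &&(\gamma_i\in\kk^\times),\label{eq:D1}\\
\phi^\varepsilon_i(u)\,x^\pm_{j,l}\,\phi^\varepsilon_i(u)^{-1}&=(\bar A_{j,1})_i(u\tau)^{\pm1}\,x^\pm_{j,l} &&(\varepsilon=\pm).\label{eq:D2}
\end{align}
In~\eqref{eq:D2}, the rational function is expanded in powers of $u^{\varepsilon1}$, and $\tau^s x^\pm_{j,l}=x^\pm_{j,l+s}$.
Only powers of $\tau^{t_j}$ occur.
As a special case,
\begin{equation}\label{eq:H}
[H_j^{\varepsilon},x^\pm_{j,l}]\text{ is a nonzero multiple of }x^\pm_{j,l+\varepsilon t_j},\text{ by a factor independent of }l.
\end{equation}

The algebra $U=\bigoplus_\beta U_\beta$ is graded by the root lattice of the finite dimensional subalgebra $\g_0$, with $x^\pm_{i,k}\in U_{\pm\alpha_i}$.
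Write $\beta>0$ if $\beta$ is a nonempty sum of simple roots.
The coproduct is triangular:
\begin{align}
\Delta(\phi^\pm_i(u))&\in\phi^\pm_i(u)\otimes\phi^\pm_i(u)+\Bigl(\sum_{\beta>0}U_{-\beta}\otimes U_\beta\Bigr)[[u^{\pm1}]],\label{eq:C0}\\
\Delta(x^+_{i,k})&\in x^+_{i,k}\otimes1+\sum_{\beta>0}U_{\alpha_i-\beta}\otimes U_\beta,\label{eq:C+}\\
\Delta(x^-_{i,k})&\in 1\otimes x^-_{i,k}+\sum_{\beta>0}U_{-\beta}\otimes U_{\beta-\alpha_i}.\label{eq:C-}
\end{align}
For~\eqref{eq:C0}, see~\cite[Proposition 7.1]{Dam98} and~\cite[\S7.1]{Dam00}.
The other two formulas are clear for $k=0$, and follow in general from~\eqref{eq:H} and~\eqref{eq:C0} by induction on $|k|$.

\subsection{Finite dimensional modules}
Let $M$ be a module and $\m$ an $I_0$-tuple of rational functions.
Let $M_\m$ be the generalized eigenspace on which each $\phi_i^\pm(u)$ has as its eigenvalue the expansion of $\m_i(u)$ in $u^{\pm1}$.
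Then $M=\bigoplus_\m M_\m$.
The $\m$ that occur are Laurent monomials in the $\bar Y_{i,\zeta}$, and we call them the \emph{monomials of $M$}.
The $q$-character $\chi_q(M)=\sum_\m(\dim M_\m)\,\m$ is multiplicative on tensor products.

If $M$ is simple, its highest weight vector $v_M$ spans the common kernel of the $x^+_{i,k}$ and generates $M$ under the $x^-_{i,k}$.
Its lowest weight vector generates $M$ under the $x^+_{i,k}$.
The monomial $\m_M$ of $v_M$ is \emph{dominant}, that is, it has no negative exponents.
Every dominant monomial $\m$ arises in this way from a unique simple module $L(\m)$.

Let $\cX^\pm_j\subseteq\End(M)$ be the span of the operators $x^\pm_{j,l}$.
By~\eqref{eq:H}, $\tau^{t_j}$ is a well-defined automorphism of this finite dimensional space.
Let $\cX^\pm_{j,\zeta}$ be its generalized eigenspace for the eigenvalue $\zeta^{t_j}$.
The next lemma is well known (cf.~\cite[Theorem 4.1]{FM01}).

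\begin{lemma}\label{lem:A}
The operators in $\cX^\pm_{j,\zeta}$ map $M_\m$ into $M_{\m\bar A_{j,\zeta}^{\pm1}}$.
Hence every monomial of a simple module is the highest monomial divided by a product of $\bar A_{j,\zeta}$'s, and is also the lowest monomial multiplied by such a product.
\end{lemma}

\begin{proof}
By~\eqref{eq:D2}, the action map $\cX^\pm_{j,\zeta}\otimes M_\m\to M$ intertwines $(\bar A_{j,1})_i(u\tau)^{\pm1}\otimes\phi_i^\varepsilon(u)$ with $\phi^\varepsilon_i(u)$.
The only eigenvalue of the former is $(\bar A_{j,\zeta}^{\pm1}\m)_i$.
\end{proof}

\section{\texorpdfstring{$R$-matrices and $q$-characters}{R-matrices and q-characters}}\label{sec:R}

In this section, we express the denominator $d_{M,N}(z)$ through the monomials of $M$.
The affine type is arbitrary.

\subsection{\texorpdfstring{$R$}{R}-matrices}
Let $N_z$ be the twist of $N$ by the Hopf algebra automorphism that multiplies $x^\pm_{i,k}$ and $\phi^\pm_{i,k}$ by $z^k$.
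For simple modules $M$ and $N$, there is a unique homomorphism over $\kk(z)$
\[
R_{M,N}(z)\colon M\otimes N_z\to N_z\otimes M\quad\text{with}\quad v_M\otimes v_N\mapsto v_N\otimes v_M;
\]
see~\cite[Appendix A]{AK97}.
The \emph{denominator} $d_{M,N}(z)$ is the monic polynomial of least degree such that $d_{M,N}(z)R_{M,N}(z)$ has entries in $\kk[z^{\pm1}]$.
It satisfies $d_{M_x,N_y}(z)\equiv d_{M,N}(yz/x)$.

We call $N$ \emph{real} if all its tensor powers are simple.
By~\cite{Her10S}, this agrees with the usual definition.

Put $\psi=\m_N$.
For a monomial $\m=\m_M\bar A_{j_1,\zeta_1}^{-1}\cdots\bar A_{j_k,\zeta_k}^{-1}$ of $M$, define
\begin{equation}\label{eq:lambda}
\lambda_{\m,N}(z)=\psi_{j_1}(z/\zeta_1)\cdots\psi_{j_k}(z/\zeta_k).
\end{equation}

\begin{theorem}\label{thm:max}
Let $M$ and $N$ be simple modules with $N$ real. For every $z_0\in\kk^\times$,
\[
\zero_{z=z_0}d_{M,N}(z)=\max_{\m}\ \zero_{z=z_0}\lambda_{\m,N}(z),
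\]
where $\m$ runs over the monomials of $M$.
\end{theorem}

\subsection{The highest block}
Let $\iota\colon M\to M\otimes N$ be the map $v\mapsto v\otimes v_N$.
Let $\pi\colon N\otimes M\to M$ take the coefficient of $v_N$ in the weight decomposition of $N$.
By~\eqref{eq:C0}--\eqref{eq:C-},
\begin{equation}\label{eq:iota}
x^+_{i,k}\,\iota=\iota\,x^+_{i,k},\qquad
\phi^\pm_i(u)\,\iota=\psi_i(u)\,\iota\,\phi^\pm_i(u),\qquad
\pi\,x^-_{i,k}=x^-_{i,k}\,\pi .
\end{equation}
For $N_z$ the same formulas hold with $\psi_i(zu)$ in place of $\psi_i(u)$.

\begin{lemma}\label{lem:block}
If $N$ is simple and $F\colon M\otimes N\to N\otimes M$ is a nonzero homomorphism, then $\pi F\iota\ne0$.
\end{lemma}

\begin{proof}
By adjunction, $F$ corresponds to a nonzero homomorphism with source $N$.
This cannot kill $v_N$, so $F\iota\neq0$.
By~\eqref{eq:iota}, the image of $F\iota$ is stable under the $K_i$ and the $x^+_{i,k}$.
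It therefore contains a vector $y\ne0$ killed by all $x^+_{i,k}$.

Write $y=\sum_\mu y_\mu$ with $y_\mu\in N_\mu\otimes M$, where the $N_\mu$ are the weight spaces, and choose $\mu$ maximal with $y_\mu\ne0$.
By~\eqref{eq:C+}, the component of $x^+_{i,k}y$ in $N_{\mu+\alpha_i}\otimes M$ is $(x^+_{i,k}\otimes1)y_\mu$.
This vanishes for all $i$ and $k$, so $y_\mu\in v_N\otimes M$.
Thus $\pi y\ne0$.
\end{proof}

\begin{proposition}\label{prop:eigen}
Let $M$ and $N$ be simple.
The eigenvalues of $S(z)=\pi R_{M,N}(z)\iota$ are the functions $\lambda_{\m,N}(z)^{-1}$, where $\m$ runs over the monomials of $M$.
\end{proposition}

\begin{proof}
We work over $\kk(z)$.
Fix $j\in I_0$ and $l\in t_j\Z$, and write $\psi_j=f/g$ with $f,g\in\kk[u^{t_j}]$.
Put
\[
y=g(z\tau^{-1})\,x^-_{j,l},\qquad y'=f(z\tau^{-1})\,x^-_{j,l}.
\]
By~\eqref{eq:D1}, $[x^+_{i,k},y]$ is the coefficient of $u^{k+l}$ in
\begin{equation}\label{eq:comm}
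\delta(i=j)\,\gamma_j\,g(zu)\bigl(\phi_j^+(u)-\phi_j^-(u)\bigr).
\end{equation}
The same holds for $y'$ with $f$ in place of $g$.
On $v_N\in N_z$, both series $g(zu)\phi_j^\pm(u)$ act by $f(zu)$.
So $yv_N$ is killed by all $x^+_{i,k}$.
Its weight is not the highest one, and hence
\begin{equation}\label{eq:yv}
yv_N=0 .
\end{equation}

We claim that $y\iota=\iota y'$.
In~\eqref{eq:C-}, the space $U_{\beta-\alpha_j}$ kills $v_N$ unless $\beta=\alpha_j$.
Together with~\eqref{eq:yv}, this gives $y\iota=\iota y''$ for an operator $y''$ on $M$ of weight $-\alpha_j$.
By~\eqref{eq:iota}, we have $g(zu)\phi_j^\pm(u)\iota=\iota f(zu)\phi_j^\pm(u)$.
So~\eqref{eq:comm} shows that $[x^+_{i,k},y'']=[x^+_{i,k},y']$ on $M$.
Thus $y''-y'$ commutes with all $x^+_{i,k}$.
It also kills the lowest weight vector, so it is zero, as claimed.

Consequently $S(z)y'=\pi R_{M,N}(z)\,y\iota=\pi y\,R_{M,N}(z)\iota=yS(z)$.
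As $f(z\tau^{-1})$ is invertible on $\kk(z)\otimes\cX_j^-$, this says that
\[
S(z)\,\xi=\bigl(\psi_j(z\tau^{-1})^{-1}\xi\bigr)\,S(z)\qquad\text{for all }\xi\in\cX_j^- .
\]
Since $S(z)v_M=v_M$, the map
\[
\cX^-_{j_1,\zeta_1}\otimes\cdots\otimes\cX^-_{j_k,\zeta_k}\to M,\qquad \xi_1\otimes\cdots\otimes\xi_k\mapsto\xi_1\cdots\xi_kv_M,
\]
intertwines $\bigotimes_s\psi_{j_s}(z\tau^{-1})^{-1}$ with $S(z)$.
The only eigenvalue of the former is $\prod_s\psi_{j_s}(z/\zeta_s)^{-1}$.
By Lemma~\ref{lem:A}, the image lies in $M_\m$ for $\m=\m_M\prod_s\bar A_{j_s,\zeta_s}^{-1}$.
These images span $M$, which proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Replacing $N$ by $N_{z_0}$, we may assume $z_0=1$.
Let $o=\zero_{z=1}d_{M,N}(z)$.
The value of $(z-1)^oR_{M,N}(z)$ at $z=1$ is a nonzero homomorphism $\rr_1\colon M\otimes N\to N\otimes M$.
Define
\[
\rr_{k+1}=(N^{\otimes k}\otimes\rr_1)\circ(\rr_k\otimes N)\colon M\otimes N^{\otimes(k+1)}\to N^{\otimes(k+1)}\otimes M .
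\]
Every $\rr_k$ is nonzero, by induction and the following argument (cf.~\cite[Corollary 3.11]{KKKO15}).
By adjunction, $\rr_k$ corresponds to a nonzero map into $M$, and $\rr_1$ to a nonzero map out of $M$.
Since $M$ is simple, the first is surjective and the second is injective.
Their composition is thus nonzero, and it corresponds to $\rr_{k+1}$.

The highest block of $\rr_k$ is $(\pi\rr_1\iota)^k$.
Since $N^{\otimes k}$ is simple, it is nonzero by Lemma~\ref{lem:block}.
Hence the matrix $(z-1)^oS(z)$ is regular at $z=1$, and its value $\pi\rr_1\iota$ there is not nilpotent.
By Proposition~\ref{prop:eigen}, its eigenvalues are the functions $(z-1)^o\lambda_{\m,N}(z)^{-1}$.
They are regular at $z=1$, being roots of a monic polynomial with regular coefficients, and at least one of them does not vanish there.
This is the assertion.
\end{proof}

\section{KR modules and T-systems}\label{sec:KR}

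In this section, we recall the KR modules and their $q$-characters.
Except in \S\ref{subsec:twistedKR}, the type is untwisted.
For $s\in\Z$, we abbreviate $Y_{i,q^s}$ and $A_{i,q^s}$ to $Y_{i,s}$ and $A_{i,s}$ from now on.

\subsection{Kirillov--Reshetikhin modules}
Let $a\le b$ be integers with $b-a\in2d_i\Z$.
The \emph{KR module} $W=W_i(a,b)$ is the simple module with highest monomial
\[
\m_W=\prod_{x\in\Str(W)}Y_{i,x},\qquad\text{where }\Str(W)=\{a+d_i,\,a+3d_i,\,\dots,\,b-d_i\}.
\]
It is trivial if $a=b$.
We call $(b-a)/2$ its \emph{width} and $(a+b)/2$ its \emph{center}.
The product telescopes:
\begin{equation}\label{eq:telescope}
(\m_W)_i\equiv\frac{1-q^au}{1-q^bu},\qquad (\m_W)_j=1\quad(j\ne i).
\end{equation}
We put $\V(i^m)=W_i(-md_i,md_i)$, and we write $d_{i^m,j^p}=d_{\V(i^m),\V(j^p)}$ and $d_{i,j}=d_{i^1,j^1}$.

The exponent of $Y_{i,x}$ in $A_{j,s}$ is the coefficient of $q^{x-s}$ in $[b_{ij}]/[d_i]$.
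So $A_{j,s}$ is $Y_{j,s-d_j}Y_{j,s+d_j}$ divided by variables $Y_{i,x}$ with $|x-s|<d_j$.
This has the following consequence.
\begin{equation}\label{eq:extreme}
\parbox{0.82\textwidth}{In a nonempty product of $A_{j,s}$'s, choose a factor with $s+d_j$ maximal (resp.\ $s-d_j$ minimal). Then $Y_{j,s+d_j}$ (resp.\ $Y_{j,s-d_j}$) has a positive exponent in the product.}
\end{equation}

Let $\kappa=rh^\vee$, where $h^\vee$ is the dual Coxeter number, and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.
The group homomorphism
\[
\theta\colon Y_{i,s}\mapsto Y_{i^*,s+\kappa}^{-1}
\]
sends the highest monomial of a simple module to its lowest monomial~\cite[Lemma 6.8, Corollary 6.9]{FM01}.
It sends $A_{i,s}$ to $A_{i^*,s+\kappa}^{-1}$.

By Lemma~\ref{lem:A}, the ratio $\m_W/\theta(\m_W)$ is a product of $A$'s.
By multiplicative independence, all of its factors have spectral parameters in $q^\Z$, so we may write it as $\prod_{j,s}A_{j,s}^{\nu_{j,s}(W)}$.
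The same lemma then shows that every monomial of $W$ has the form
\begin{equation}\label{eq:vv}
\m=\m_W\prod_{j,s}A_{j,s}^{-v_{j,s}}=\theta(\m_W)\prod_{j,s}A_{j,s}^{v'_{j,s}},
\qquad v_{j,s},\,v'_{j,s}\ge0,\quad v_{j,s}+v'_{j,s}=\nu_{j,s}(W).
\end{equation}
Define the matrix $G=(G_{ij})_{i,j\in I_0}$ by
\begin{equation}\label{eq:G}
\sum_{j}G_{ij}\,[b_{jh}]=\delta(h=i)+q^\kappa\,\delta(h=i^*).
\end{equation}
The matrix $([b_{jh}])$ is invertible, symmetric and invariant under $*$.
Hence $G_{ij}=G_{ji}=G_{i^*j^*}$.
Comparing the exponents of the $Y$'s in $\m_W/\theta(\m_W)$, and using~\eqref{eq:extreme}, we get for $W=W_i(a,b)$
\begin{equation}\label{eq:nu}
\sum_s\nu_{j,s}(W)\,q^s=\frac{q^b-q^a}{q-q^{-1}}\,G_{ij},
\qquad\text{and}\qquad
\nu_{j,s}(W)=0\ \text{ unless }\ a<s<b+\kappa .
\end{equation}

The next two lemmas are known, and we include the short proofs.

\begin{lemma}[{cf.~\cite[Lemma 4.4]{Her06}}]\label{lem:real}
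The only dominant monomial of a tensor power of a KR module is the highest one.
In particular, KR modules are real.
\end{lemma}

\begin{proof}
Let $W=W_i(a,b)$ with $a<b$.
By~\eqref{eq:yv} and~\eqref{eq:telescope}, we have $\cX^-_{j,\zeta}v_W=0$ unless $(j,\zeta)=(i,q^b)$.
So every monomial of $W^{\otimes k}$ other than $\m_W^k$ is $\m_W^k$ divided by a product of $A_{j,s}$'s that includes $A_{i,b}$.
All elements of $\Str(W)$ are smaller than $b$, so by~\eqref{eq:extreme} this monomial is not dominant.
Since $\m_W^k$ occurs once and each composition factor contributes a dominant monomial, $W^{\otimes k}$ is simple.
\end{proof}

\begin{lemma}\label{lem:sym}
We have $d_{i^m,j^p}(z)=d_{(j^*)^p,(i^*)^m}(z)$.
\end{lemma}

\begin{proof}
The Cartan involution $\Omega\colon x^\pm_{i,k}\mapsto-x^\mp_{i,-k}$, $\phi_i^\pm(u)\mapsto\phi_i^\mp(u^{-1})$ is an algebra automorphism that reverses the coproduct~\cite[\S1]{Cha95}.
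Pulling back by $\Omega$ thus reverses tensor products, inverts $z$, exchanges highest and lowest weight vectors, and replaces $Y_{i,s}$ by $Y_{i,-s}^{-1}$.
In particular, $\Omega^*\V(i^m)\simeq\V((i^*)^m)_{q^{-\kappa}}$.

On the $U_q(\g_0)$-submodule generated by $v_M\otimes v_N$, the map $R_{M,N}(z)$ is injective and independent of $z$.
This submodule contains the product of the lowest weight vectors.
Hence the pullback of $R_{M,N}(z)$ is a nonzero constant multiple of $R_{\Omega^*N,\Omega^*M}(z)$, and the assertion follows.
\end{proof}

\subsection{T-systems}
For $W=W_i(a,b)$ with $a<b$, put
\[
W^\pm=W_i(a\pm d_i,b\pm d_i),\qquad W^>=W_i(a-d_i,b+d_i),\qquad W^<=W_i(a+d_i,b-d_i).
\]
Let $\cN(W)$ be the following collection of KR modules, taken over all nodes $h\sim i$.
\begin{enumerate}[{\rm (i)}]
\item If $d_h\le d_i$, take $W_h(a,b)$.
\item If $d_h>d_i$, split $\Str(W)$ into its congruence classes $\Sigma$ modulo $2r$, and take $L\bigl(\prod_{x\in\Sigma}Y_{h,x}\bigr)$ for each class.
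\end{enumerate}

\begin{theorem}[{\cite{Nak03}, \cite[Theorem 3.4]{Her06}}]\label{thm:T}
We have
\[
\chi_q(W^-)\,\chi_q(W^+)=\chi_q(W^>)\,\chi_q(W^<)+\prod_{L\in\cN(W)}\chi_q(L).
\]
\end{theorem}

By the definitions, the highest monomials of the three products are related by
\begin{equation}\label{eq:tops}
\m_{W^>}\m_{W^<}=\m_{W^-}\m_{W^+},\qquad
\prod_{L\in\cN(W)}\m_L=\m_{W^-}\m_{W^+}\prod_{x\in\Str(W)}A_{i,x}^{-1}.
\end{equation}

\subsection{Twisted types}\label{subsec:twistedKR}
Let $t>1$, so that $\mathsf{X}$ is simply-laced.
For a KR module $W$ of type $\mathsf{X}^{(1)}$, let $\overline W=L(\bar\m_W)$.
Up to spectral shifts, these are the KR modules of type $\mathsf{X}^{(t)}$.
We define $d_{i^m,j^p}$ in this type using the modules $\overline{\V(i^m)}$.

\begin{theorem}[{\cite[Theorem 4.15]{Her10}}]\label{thm:fold}
The $q$-character of $\overline W$ is obtained from that of $W$ by replacing each monomial $\m$ with $\bar\m$.
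\end{theorem}

By~\eqref{eq:bar}, the variables $\bar Y_{j,s}$ with $(j,s)\in J\times\Z$ are pairwise distinct.
So Lemma~\ref{lem:real} also holds for $\overline W$.

\section{Denominator formulas}\label{sec:formulas}

In this section, we state the formulas and compare them with those of~\cite{OS25}.

\begin{theorem}\label{thm:untwisted}
Let $\g$ be untwisted, $i,j\in I_0$ and $m,p\ge1$.
All zeros of $d_{i^m,j^p}(z)$ lie in $q^\Z$.
Put
\[
D_{i^m,j^p}=\sum_{e\in\Z}\bigl(\zero_{z=q^e}d_{i^m,j^p}(z)\bigr)\,q^e,
\]
and let $w\le w'$ be the two widths $md_i$ and $pd_j$ in increasing order.
\begin{enumerate}[{\rm (a)}]
\item If some multiple $w''$ of $r$ satisfies $w\le w''\le w'$, then
\begin{equation}\label{eq:main}
D_{i^m,j^p}=q^{w'}\,[w]\,G_{ij}.
\end{equation}
In particular, this always holds in the simply-laced types.
\item In types $B_n^{(1)}$ and $C_n^{(1)}$, the only other case is that $d_i=d_j=1$ and $m=p$ is odd.
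Then~\eqref{eq:main} still holds, unless the type is $C_n^{(1)}$ and $i+j>n$, in which case
\[
D_{i^m,j^m}=q^m\,[m]\,G_{ij}-q^{n+1}\,[i+j-n].
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:twisted}
Let $\g$ be of twisted type $\mathsf{X}^{(t)}$, and let $d^{(1)}$ denote the denominators of type $\mathsf{X}^{(1)}$.
Then
\[
d_{i^m,j^p}(z)\equiv\prod_{s=0}^{t-1}d^{(1)}_{i^m,(\sigma^{-s}j)^p}(\omega^sz).
\]
\end{theorem}

To write these as products, we need some entries of $G$.
In type $B_n$ we have $d_n=1$, $d_i=2$ for $i<n$, and $\kappa=4n-2$.
In type $C_n$ we have $d_n=2$, $d_i=1$ for $i<n$, and $\kappa=2n+2$.
Substitution in~\eqref{eq:G} verifies the following values.
\begin{align}
B_n:\quad&G_{in}=\sum_{s=1}^{i}q^{2n-2i-3+4s}\qquad(i\le n);\label{eq:GB}\\
C_n:\quad&G_{ij}=[i]\,(q^j+q^{2n+2-j}),\quad G_{in}=q^{n+1}[i]\quad(i\le j<n),\qquad G_{nn}=q^{n+1}\frac{[n]}{[2]}.\label{eq:GC}
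\end{align}

\begin{corollary}\label{cor:explicit}
\begin{enumerate}[{\rm (1)}]
\item Let $\g$ be simply-laced, or twisted, or of type $B_n^{(1)}$ with $d_i=d_j$. Then
\[
d_{i^m,j^p}(z)\equiv\prod_{k=0}^{\min(m,p)-1}d_{i,j}\bigl(q^{-d_i(|m-p|+2k)}z\bigr).
\]
\item In type $B_n^{(1)}$, for $i<n$,
\[
d_{i^p,n^m}(z)=d_{n^m,i^p}(z)=\prod_{k=0}^{\min(2p,m)-1}\ \prod_{s=1}^{i}\bigl(z-q^{2n-2i-2+|2p-m|+4s+2k}\bigr).
\]
\item In type $C_n^{(1)}$, for $i,j<n$,
\begin{align*}
d_{i^p,n^m}(z)=d_{n^m,i^p}(z)&=\prod_{k=0}^{\min(p,2m)-1}\ \prod_{s=1}^{i}\bigl(z-q^{n+1-i+|2m-p|+2s+2k}\bigr),\\
d_{n^p,n^m}(z)&=\prod_{k=0}^{\min(m,p)-1}\ \prod_{s=1}^{n}\bigl(z-q^{2+2|m-p|+2s+4k}\bigr),
\end{align*}
and
\[
d_{i^m,j^p}(z)=\frac{1}{c(z)}\prod_{k=0}^{\min(m,p)-1}\ \prod_{s=1}^{\min(i,j)}\bigl(z-q^{|i-j|+|m-p|+2s+2k}\bigr)\bigl(z-q^{2n+2-i-j+|m-p|+2s+2k}\bigr).
\]
Here $c(z)=\prod_{s=1}^{i+j-n}(z-q^{2n-i-j+2s})$ if $m=p$ is odd and $i+j>n$, and $c(z)=1$ otherwise.
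\end{enumerate}
\end{corollary}

\begin{proof}
If $d_i=d_j$, then $q^{w'}[w]=q^{d_i}[d_i]\sum_{k=0}^{\min(m,p)-1}q^{d_i(|m-p|+2k)}$.
With Theorem~\ref{thm:untwisted}, this gives (1) in the untwisted types, and Theorem~\ref{thm:twisted} then gives it in the twisted types.
With~\eqref{eq:GC}, it also gives $d_{n^p,n^m}$ in (3).
For the other formulas, multiply~\eqref{eq:GB} or~\eqref{eq:GC} by $q^{w'}[w]=\sum_{k=0}^{w-1}q^{w'-w+1+2k}$.
\end{proof}

\begin{remark}\label{rem:comparison}
In~\cite{OS25}, our $q$ is called $q_{\mathfrak s}$ in types $B_n^{(1)}$ and $C_n^{(1)}$.
The KR modules there are ours shifted by $(-1)^{m-1}\zeta_i$, where $\zeta_i$ is the spectral parameter of the fundamental module $V(\varpi_i)$.
Their denominators are thus obtained from ours by the substitution $z\mapsto(-1)^{m+p}(\zeta_j/\zeta_i)z$.
In untwisted types, $\zeta_h=-\zeta_i$ whenever $h\sim i$.
After this substitution, Corollary~\ref{cor:explicit} gives Theorems 6.5 and 6.7 and Conjectures 6.6 and 6.8 of~\cite{OS25}, with two amendments.
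\begin{enumerate}[{\rm (a)}]
\item The factor $c(z)$ is accounted for in~\cite{OS25} only when $m=p=1$.
So the last formula of Theorem 6.5 there, and Conjecture 6.6, fail exactly when $m=p\ge3$ is odd and $i+j>n$.
For example, in type $C_4^{(1)}$,
\[
D_{2^3,3^3}=q^3+q^5+3q^7+3q^9+2q^{11}+q^{13},
\]
whereas the uncorrected product has a double zero at $q^5$.
\item Part (1) holds at every node in type $D_{n+1}^{(2)}$.
The two formulas displayed separately for the node $n$ in Theorem 6.7 there appear to be misprinted, and should be replaced by (1).
For $m=p=1$, the first has $q$ where the known formula~\cite{Oh15} has $q^2$.
For $m=p=2$, the second lacks the zero $q^4$ that corresponds to fusing the two modules.
\end{enumerate}
\end{remark}

\section{Proofs of the denominator formulas}\label{sec:proofs}

In this section, we evaluate the maximum in Theorem~\ref{thm:max} for KR modules.
Until \S\ref{subsec:prooftwisted}, the type is untwisted and we fix $N=\V(j^p)=W_j(a',b')$, so that $b'=-a'=pd_j$.

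\subsection{The defect}
Let $M$ be a KR module, and write its monomials as in~\eqref{eq:vv}.
By~\eqref{eq:telescope},
\begin{equation}\label{eq:lambdaKR}
\lambda_{\m,N}(z)\equiv\prod_s\Bigl(\frac{1-q^{a'-s}z}{1-q^{b'-s}z}\Bigr)^{v_{j,s}}.
\end{equation}
Theorem~\ref{thm:max} applies by Lemma~\ref{lem:real}.
It shows that the zeros of $d_{M,N}(z)$ lie in $q^\Z$, and that $\zero_{z=1}d_{M,N}(z)=\max_\m(v_{j,a'}-v_{j,b'})$.
This is at most $\nu_{j,a'}(M)$.
We define the \emph{defect} of $M$ to be the difference
\begin{equation}\label{eq:defect}
\epsilon(M)=\nu_{j,a'}(M)-\zero_{z=1}d_{M,N}(z)=\min_\m\,(v'_{j,a'}+v_{j,b'})\ \ge0 .
\end{equation}
By~\eqref{eq:nu}, for all $i$ and $m$ we have
\begin{equation}\label{eq:gen}
\sum_e\epsilon\bigl(\V(i^m)_{q^{-e}}\bigr)\,q^e=q^{pd_j}\,[md_i]\,G_{ij}-D_{i^m,j^p}.
\end{equation}
Taking the highest or the lowest monomial in~\eqref{eq:defect} gives $\epsilon(M)\le\nu_{j,a'}(M)$ and $\epsilon(M)\le\nu_{j,b'}(M)$.
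Hence, by~\eqref{eq:nu},
\begin{equation}\label{eq:far}
\epsilon\bigl(W_i(a,b)\bigr)=0\qquad\text{if }\ a\ge a'\ \text{ or }\ b+\kappa\le b'.
\end{equation}

\begin{proposition}\label{prop:tropical}
Let $W=W_i(a,b)$ with $0<b-a\le b'-a'$. Then
\[
\epsilon(W^-)+\epsilon(W^+)=\min\Bigl\{\epsilon(W^>)+\epsilon(W^<),\ \sum_{L\in\cN(W)}\epsilon(L)\Bigr\}.
\]
\end{proposition}

\begin{proof}
For each monomial in Theorem~\ref{thm:T}, define $v$ and $v'$ relative to the highest and lowest monomials of $W^-\otimes W^+$.
We minimize $v'_{j,a'}+v_{j,b'}$ on both sides.
All coefficients are positive, so the minimum over a product is the sum of the minima, and the minimum over a sum is the smaller of the minima.

By~\eqref{eq:tops}, the first product on the right has the same highest and lowest monomials as the left side.
In the second product, the highest monomial is divided by $\prod_{x\in\Str(W)}A_{i,x}$.
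Applying $\theta$, we see that the lowest monomial is multiplied by $\prod_{x\in\Str(W)}A_{i^*,x+\kappa}$.
We obtain the asserted identity with
\[
\eta=\delta\bigl(i=j,\ b'\in\Str(W)\bigr)+\delta\bigl(i^*=j,\ a'-\kappa\in\Str(W)\bigr)
\]
added to the second entry of the minimum.

It remains to remove $\eta$, so suppose $\eta>0$.
Then $b'\le b-d_i$ or $a'\ge a+d_i+\kappa$.
As $b-a\le b'-a'$, it follows that $a'\le a-d_i$ or $b'\ge b+d_i+\kappa$.
In both cases $\epsilon(W^\pm)=0$ by~\eqref{eq:far}.
The minimum is then $0$ and must be attained by the first entry, so omitting $\eta$ does not change it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:untwisted}(a)}
By Lemma~\ref{lem:sym} and the symmetries of $G$, we may assume that $md_i\le w''\le pd_j$.
By~\eqref{eq:gen}, it suffices to show that $\epsilon(M)=0$ for every nontrivial KR module $M$ of width at most $w''$, at any node.

We use descending induction on $\min\Str(M)$.
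When this number is large, the claim holds by~\eqref{eq:far}.
In general, write $M=W^-$ with $W=W_i(a,b)$, so that $\min\Str(M)=a$.
Every $L\in\cN(W)$ has $\min\Str(L)>a$.
Its width is at most the width of $W$ rounded up to a multiple of $r$, and hence at most $w''$.
So $\epsilon(L)=0$ by induction, and Proposition~\ref{prop:tropical} gives $\epsilon(M)=0$.
\qed

\subsection{Proof of Theorem~\ref{thm:untwisted}(b)}
Now $r=2$, $d_j=1$, and $p$ is odd.
For each node $i$, put
\[
E_i=\sum_e\epsilon\bigl(\V(i^p)_{q^{-e}}\bigr)\,q^e\quad\text{if }d_i=1,
\qquad\qquad
E_i=G_{ij}\quad\text{if }d_i=2.
\]
If $d_i=1$, then $D_{i^p,j^p}=q^p[p]G_{ij}-E_i$ by~\eqref{eq:gen}, so we have to find $E_i$.

Part (a) applies to KR modules of the even widths $p\pm1$.
By~\eqref{eq:gen}, those of width $p-1$ have defect $0$.
The defect of the one with width $p+1$, node $h$ and center $-e$ is the coefficient of $q^e$ in
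\[
\bigl(q^p[p+1]-q^{p+1}[p]\bigr)G_{hj}=G_{hj}.
\]
Let $d_i=1$, and let $W=W_i(a,b)$ have width $p$ and center $-e$.
Since $p$ is odd, a node $h\sim i$ with $d_h=2$ contributes $W_h(a-1,b+1)$ and $W_h(a+1,b-1)$ to $\cN(W)$, the latter being trivial if $p=1$.
Thus Proposition~\ref{prop:tropical} becomes
\begin{equation}\label{eq:rec}
(q+q^{-1})\,E_i=\min\Bigl\{G_{ij},\ \sum_{h\sim i}E_h\Bigr\}\qquad(d_i=1),
\end{equation}
where the minimum is taken coefficientwise.
By~\eqref{eq:far}, the unknown $E_i$ involve only positive powers of $q$.
So~\eqref{eq:rec} determines them degree by degree, and it suffices to exhibit a solution with this property.

\smallskip\noindent
\emph{Type $B_n^{(1)}$.}
Here $i=j=n$.
By~\eqref{eq:GB}, the exponents in $G_{nn}$ are congruent to $1$ modulo $4$, and those in $E_{n-1}=G_{n-1,n}$ are congruent to $3$.
Hence $E_n=0$.

\smallskip\noindent
\emph{Type $C_n^{(1)}$.}
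We check that $E_i=q^{n+1}[\max(i+j-n,0)]$ is a solution.
This expression vanishes for $i=0$ and equals $G_{nj}$ for $i=n$.
So the sum in~\eqref{eq:rec} is $E_{i-1}+E_{i+1}$ for every $i<n$.
By~\eqref{eq:GC}, $G_{ij}$ is the sum of two progressions with $\min(i,j)$ terms each:
\[
G_{ij}=\bigl(q^{i+j-1}+q^{i+j-3}+\cdots\bigr)+\bigl(q^{2n+3-i-j}+q^{2n+5-i-j}+\cdots\bigr).
\]
Put $k=i+j-n$, which is less than $\min(i,j)$.
\begin{itemize}
\item If $k<0$, then $E_i=E_{i\pm1}=0$.
\item If $k=0$, then $E_i=0$ and $E_{i-1}+E_{i+1}=q^{n+1}$, and this power does not occur in $G_{ij}$.
\item If $k>0$, then $E_{i-1}+E_{i+1}=(q+q^{-1})E_i=q^n[k]+q^{n+2}[k]$. This is the sum of the first $k$ terms of each progression, so it is coefficientwise at most $G_{ij}$.
\end{itemize}
In each case~\eqref{eq:rec} holds.
\qed

\subsection{Proof of Theorem~\ref{thm:twisted}}\label{subsec:prooftwisted}
Consider the modules $M=\V(i^m)$ and $N^{(s)}=\V((\sigma^{-s}j)^p)$ of type $\mathsf{X}^{(1)}$, and put $N=N^{(0)}$.
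By Theorem~\ref{thm:fold}, the monomials of $\overline M$ are the foldings $\bar\m$ of the monomials $\m$ of $M$.
By~\eqref{eq:bar}, formula~\eqref{eq:lambda} remains valid for factorizations in which the nodes range over all of $J$.
The definition of folding therefore gives
\[
\lambda_{\bar\m,\overline N}(z)=\prod_{s=0}^{t-1}\lambda_{\m,N^{(s)}}(\omega^sz).
\]
By~\eqref{eq:lambdaKR}, the zeros and poles of the $s$-th factor lie in $\omega^{-s}q^\Z$.
These sets are pairwise disjoint.
So at a given point $z_0$ at most one factor contributes, and it is the same factor for every $\m$.
Since $\overline N$ and the $N^{(s)}$ are real, the assertion follows by applying Theorem~\ref{thm:max} to $(\overline M,\overline N)$ and to each $(M,N^{(s)})$.
\qed

\end{document}
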